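\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\allowdisplaybreaks

\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dist}{\mathbf{d}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sK}{\mathsf{K}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mmse}{\mathrm{mmse}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{aspt}[theorem]{Assumption}
\newtheorem{cor}[theorem]{Corollary}
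\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{Optimality and sharp ensemble size for a localised nonlinear\\ ensemble Kalman filter with partial observations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Localised ensemble Kalman filters are routinely applied to nonlinear, partially observed models whose dimension far exceeds the ensemble size. This article shows that they are nearly optimal when the noise is small, and determines how many members this takes. We study the local ensemble transform Kalman filter (LETKF) for detectable nonlinear models with finite-range interactions of arbitrary strength. Its ensemble approximates the exact filtering distribution of every component in total variation, uniformly in the dimension and over exponentially long times. With random forecast perturbations the sampling error is of Monte Carlo order. With locally orthogonal perturbations, an error $\delta$ is reached with $O(\log^\nu(1/\delta))$ members in $\nu$ space dimensions, and no tuning of the LETKF improves this order. For this scheme the bounds hold for all times if the ensemble mean is anchored to a crude observer. The assumptions are verified for a partially observed truncated Lorenz 96 model and for lattices with arbitrarily sparse sensors.
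\end{abstract}

\section{Introduction}
Data assimilation estimates the state of a dynamical model from a stream of noisy data. The ideal answer is the filtering distribution, the conditional law of the state given the data. In geophysical applications it cannot be computed. The models are nonlinear and have millions of components, most of which are never observed.

The ensemble Kalman filter (EnKF) \cite{Evensen} works instead with the mean and covariance of a few dozen model runs. So small an ensemble is usable only with localisation, which lets an observation act on nearby components alone. A standard implementation is the local ensemble transform Kalman filter (LETKF) \cite{Hunt}. Its success raises two questions. Does a localised ensemble approximate the filtering distribution of a large, nonlinear, partially observed system? If so, how many members does it need?

Existing theory treats the difficulties separately. De Wiljes and Tong \cite{dWT}, extending \cite{dWRS}, proved dimension-independent error bounds for a localised nonlinear ensemble Kalman--Bucy filter. They observe every component, do not compare with the optimal filter, and leave partial observations open. Sanz-Alonso and Waniorek \cite{SW} prove accuracy for partially observed chaotic systems, using large inflation and an ensemble larger than the number of observations. Calvello, Monmarch\'e, Stuart and Vaes \cite{CMSV} compare the EnKF with the filtering distribution for nearly linear models over finite times. Single localised updates are studied in \cite{AS}. Long-time results for localised filters with partial observations concern linear models. Tong \cite{Tong} assumes that the ensemble covariance stays localised, and verifies this for weak interactions. Cheng, Sanz-Alonso and Waniorek \cite{CSW} prove time-uniform approximation of the Kalman filter for noise-free, weakly coupled dynamics, up to a bias proportional to the coupling. In both works the ensemble grows with the logarithm of the dimension. The dimension-free bounds for local particle filters in \cite{RvH} also require weak interactions.

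This paper answers both questions when the model and observation noises have a small amplitude $\epsilon$. We allow nonlinear finite-range interactions of any strength, and assume that the tangent dynamics is uniformly detectable. For the LETKF without inflation we prove that \emph{the filtering distribution of each component is close in total variation to the Gaussian law fitted to the ensemble}. Neither the error, nor the ensemble size, nor the admissible noise level depends on the dimension. If the forecast perturbations are chosen locally orthogonal, the required ensemble size is only $O(\log^\nu(1/\delta))$ for an error $\delta$ in $\nu$ space dimensions, as long as $\epsilon$ is below $\delta$ by a logarithmic factor. A matching lower bound holds for the LETKF with any radius and any forecast ensemble. To our knowledge these are the first results that compare a localised EnKF with the exact nonlinear filter uniformly in the dimension.

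The proof has two main ingredients. First, different components are updated by different transforms, so the ensemble covariance does not follow the Riccati equation. This is the localisation inconsistency discussed in \cite{Nerger,Tong}. We show that the linearised covariance dynamics is nevertheless stable, because it contracts for every frozen value of the taper. Second, an integration by parts under the posterior turns the linearised filter error into a Stein identity. No mixing or stability property of the nonlinear filter is needed. Integration by parts in small-noise filtering goes back to Picard \cite{Picard}, and also underlies the van Trees inequality \cite{GL}. Stein's method is applied to marginals of local models in \cite{CLT} and to posterior functionals in \cite{Rosa}. Our proof that the Kalman gain decays in space is close to the one for feedback gains in \cite{Shin}.

Section \ref{sec:setup} defines the model and the filter. Section \ref{sec:main} states the results on stability, component-wise error, ensemble size and unbounded time. Section \ref{sec:ex} gives examples. The proofs of the main results are in the appendix.

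Throughout, $\|\cdot\|$ is the Euclidean or the operator norm, and $\preceq$ is the order on symmetric matrices. For a random vector $y$ we put $|y|_p=\max_j\|y_j\|_{L^p}$. For two ensembles, $\cov(x,y)=\frac1{M-1}\sum_{k=1}^M(x^k-\bar x)(y^k-\bar y)^T$. The positive constants $c,C,\gamma,l_0$ and $\theta\in(0,1)$ depend only on the numbers $L,r,\nu$ introduced below. The values of $c$ and $C$ may change from line to line.

\section{Problem setup}\label{sec:setup}
We consider a signal and observations in $\R^N$ given by
\begin{equation}\label{eq:model}
X_n=f(X_{n-1})+\epsilon\xi_n,\qquad Y_n=HX_n+\epsilon\eta_n,\qquad n\ge1,
\end{equation}
with $0<\epsilon\le1$. Here $H=\diag(h_1,\dots,h_N)$ with $0\le h_j\le L$, and component $j$ is unobserved when $h_j=0$. Prior information is a $\sigma$-field $\cY_0$, and $\cY_n=\cY_0\vee\sigma(Y_1,\dots,Y_n)$. The $\xi_n,\eta_n$ are independent $\cN(0,I)$ vectors, independent of $(X_0,\cY_0)$. We assume that $X_0$ is square integrable and that a $\cY_0$-measurable first guess $m_0$ satisfies
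\begin{equation}\label{eq:init}
\E\exp\big(|m_{0,i}-X_{0,i}|^2/(L\epsilon)^2\big)\le2\quad\text{for all }i.
\end{equation}

The indices carry a pseudometric $\dist$, so several components may share a location. Write $\cB(i,t)=\{j:\dist(i,j)\le t\}$.

\begin{aspt}[Finite range interaction]\label{a:short}
There are $L,r,\nu\ge1$ such that $\#\cB(i,t)\le L(1+t)^\nu$ for all $i,t$. Each $f_i$ is $C^2$, depends only on the components in $\cB(i,r)$, and has first and second partial derivatives bounded by $L$.
\end{aspt}

\subsection{Local ensemble transform Kalman filter}
Let $\rho:[0,\infty)\to[0,1]$ be an $L$-Lipschitz taper with $\rho(0)=1$ and $\rho=0$ on $[2,\infty)$. The Gaspari--Cohn function \cite{GC} is an example. For a radius $l$ put
\[
\phi_{i,j}=\rho(\dist(i,j)/l),\qquad \Phi_i=\diag(\phi_{i,1},\dots,\phi_{i,N}),\qquad G=H^2,\qquad G_i=\Phi_iG.
\]
The filter has $M\ge2$ members and starts from $X_0^k=m_0$. The forecast step is
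\[
\widehat X^k_n=f(X^k_{n-1})+\epsilon\xi^k_n,\qquad k=1,\dots,M.
\]
Let $\widehat m_n$ be the forecast mean, and let $Z_n$ have columns $(\widehat X^k_n-\widehat m_n)/(\epsilon\sqrt{M-1})$. With $\Omega_i=(I_M+Z_n^TG_iZ_n)^{-1}$, the analysis step of \cite{Hunt} is
\begin{equation}\label{eq:letkf}
\begin{gathered}
m_{n,i}=\widehat m_{n,i}+\big[Z_n\Omega_iZ_n^T\Phi_iH(Y_n-H\widehat m_n)\big]_i,\\
X^k_{n,i}=m_{n,i}+\epsilon\sqrt{M-1}\,\big[Z_n\Omega_i^{1/2}\big]_{i,k}.
\end{gathered}
\end{equation}
The analysis ensemble has mean $m_n$. We denote the forecast and analysis sample covariances by $\epsilon^2P_n$ and $\epsilon^2P_n^a$.

We treat two choices of the perturbations $\xi_n^k$.
\begin{itemize}
\item[(R)] \emph{Random.} They are independent $\cN(0,I)$ vectors, independent of $\cY_0$, the signal and the data.
\item[(E)] \emph{Locally exact.} They are measurable functions of the ensemble $y^k=f(X^k_{n-1})$, they sum to zero over $k$, and
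\[
[\cov(\xi^\bullet_n,\xi^\bullet_n)-I]_{i,j}=[\cov(\xi^\bullet_n,y)]_{i,j}=0\quad\text{whenever }\dist(i,j)\le10l.
\]
\end{itemize}
Scheme (E) exists as soon as $M\ge M_l:=2L(1+10l)^\nu+1$. Indeed, choose the rows $(\xi^k_{n,i})_k\in\R^M$ one at a time, with length $\sqrt{M-1}$. Make row $i$ orthogonal to the constant vector, to the rows of $y$ in $\cB(i,10l)$, and to the rows already chosen in that ball. This is a local form of second-order exact sampling \cite{Pham}; see \cite{RCB} for other deterministic treatments of model noise.

\subsection{Partial and accurate observations}
\begin{aspt}[Uniform detectability]\label{a:det}
For all $n\ge1$, all $x_0,\dots,x_{n-1}\in\R^N$ and all $v_1,\dots,v_n\in\R^N$, with $v_0=0$,
\[
\sum_{s=1}^n\|v_s\|^2\le L\sum_{s=1}^n\Big(\|v_s-Df(x_{s-1})v_{s-1}\|^2+\|Hv_s\|^2\Big).
\]
\end{aspt}
In words, a tangent perturbation cannot become large unless it is forced or seen. The dynamics may be unstable, and the observed fraction of the components may be arbitrarily small.

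We measure the localisation bias by
\[
b_l=\sup_{t\ge0}\,(1-\rho(t/l))e^{-\gamma t},
\]
where $\gamma$ is a small constant fixed in the appendix. Always $e^{-2\gamma l}\le b_l\le C/l$. For the Gaspari--Cohn taper $b_l\le Cl^{-2}$, and if $\rho=1$ on $[0,1]$ then $b_l\le e^{-\gamma l}$.

\begin{aspt}[Tuning]\label{a:tune}
We have $l\ge l_0$, and one of the following two cases holds.
\begin{itemize}
\item[(R)] Scheme (R) is used. We then put
\[
\delta=l^\nu(M^{-1/2}+\epsilon)+b_l,\qquad \kappa=\min\{Ml^{-2\nu},\ \epsilon^{-1}l^{-\nu}\}.
\]
\item[(E)] Scheme (E) is used, $\rho=1$ on $[0,1]$, $M\ge M_l$ and $\epsilon Ml^{7\nu}\le1$. We then put
\[
\delta=l^\nu(M\epsilon+e^{-\gamma l}),\qquad \kappa=\epsilon^{-2}.
\]
\end{itemize}
\end{aspt}
In both cases we write $\delta_n=\delta+\theta^n$. The second term accounts for spin-up.

\section{Main results}\label{sec:main}
Assumptions \ref{a:short} and \ref{a:det} are in force throughout this section. None of the upper bounds depends on $N$.

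\subsection{Wellposedness and stability}
The update \eqref{eq:letkf} is always well defined. To see whether the ensemble collapses or spreads out, we compare it with the full-rank Riccati equation along its own mean. Let $A_n=Df(m_n)$, $\Pi^a_0=0$ and
\begin{equation}\label{eq:ric}
\Pi_n=A_{n-1}\Pi^a_{n-1}A_{n-1}^T+I,\qquad \Pi^a_n=(\Pi_n^{-1}+G)^{-1}.
\end{equation}

\begin{lemma}\label{lem:stab}
In case (E) of Assumption \ref{a:tune}, for every data sequence and every $n\ge1$,
\[
\big|[P^a_n-\Pi^a_n]_{i,j}\big|\le C\delta\quad\text{if }\dist(i,j)\le l,\qquad c\le[P^a_n]_{i,i}\le C\quad\text{for all }i.
\]
\end{lemma}
This statement is deterministic. Its counterpart for scheme (R) holds with high probability and is part of Lemma \ref{lem:trunc}.

\subsection{Component-wise error and optimality}
For a vector $a\in\R^N$ and an index $i$ define
\begin{gather*}
\TV_n(a)=d_{\TV}\Big(\operatorname{Law}(a^TX_n\mid\cY_n),\ \cN(a^Tm_n,\epsilon^2a^TP^a_na)\Big),\\
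\mmse_{n,i}=\E\big|X_{n,i}-\E[X_{n,i}\mid\cY_n]\big|^2 .
\end{gather*}
We write $\TV_{n,i}$ when $a$ is the $i$-th basis vector. No filter has a mean squared error below $\mmse_{n,i}$.

\begin{theorem}\label{thm:main}
Let Assumption \ref{a:tune} hold, and let $n\ge1$ satisfy $nM\le e^{c\kappa}$. For every index $i$ there is an event $\cG$ with $\Prob(\cG^c)\le e^{-c\kappa}$ such that the following hold.
\begin{enumerate}[1)]
\item The filter is accurate: $\E\big[|m_{n,i}-X_{n,i}|^2\one_\cG\big]\le C\epsilon^2$.
\item It approximates the filtering distribution: $\E\,\TV_n(a)\le C\delta_n$ for every unit vector $a$ supported in $\cB(i,r)$.
\item It is nearly optimal: $\E\big[|m_{n,i}-X_{n,i}|^2\one_\cG\big]\le(1+C\delta_n)\,\mmse_{n,i}$.
\end{enumerate}
\end{theorem}

Total variation is scale invariant. So claim 2) locates the posterior to a small fraction of its own width, and shows that the credible intervals of the ensemble are calibrated. For scheme (R), a taper equal to one on $[0,1]$ and a radius of order $\log M$ give $\delta\le C(\log M)^\nu(M^{-1/2}+\epsilon)$.

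\begin{remark}
The proof of claim 1) uses only that the entries of $\xi_n$ and $\eta_n$ are uniformly sub-Gaussian. It therefore also covers a deterministic signal, and a drift that is misspecified by $O(\epsilon)$ in each component.
\end{remark}

\subsection{The required ensemble size}
In case (E), take $l$ to be a large multiple of $\log(1/\delta_*)$ and $M=\lceil M_l\rceil$. Theorem \ref{thm:main} then gives the following.

\begin{cor}\label{cor:size}
For every $\delta_*\in(0,\frac12)$ there is an LETKF with
\[
M\le C\log^\nu(1/\delta_*)
\]
members such that $\max_i\E\,\TV_{n,i}\le\delta_*$ whenever $\epsilon\le c\delta_*\log^{-8\nu}(1/\delta_*)$ and $C\log(1/\delta_*)\le n\le e^{c/\epsilon^2}$.
\end{cor}

This order cannot be improved. A short radius discards useful data, while a long radius exhausts the rank of the ensemble.

\begin{theorem}\label{thm:lower}
For every integer $\nu\ge1$ there is a linear model on the discrete $\nu$-dimensional tori that satisfies Assumptions \ref{a:short} and \ref{a:det} uniformly and has the following property. Let the side of the torus be at least $CM^{1/\nu}$ and let $n\ge2$. Apply \eqref{eq:letkf}, with any admissible taper and any radius, to any forecast ensemble computed from $\cY_{n-1}$ and independent random numbers. Then for every $\epsilon$,
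\[
\max_i\E\,\TV_{n,i}\ge\exp(-CM^{1/\nu}).
\]
\end{theorem}

\subsection{Error bounds for all times}
Detectability is a local condition, and by itself it does not allow any filter to stay accurate forever; see Section \ref{sec:slip}. We therefore assume that some estimator is accurate, though it may be far from optimal.

\begin{aspt}[Crude observer]\label{a:obs}
There are $\cY_n$-measurable vectors $\check m_n$, with $\check m_0=m_0$, such that $\E\exp(|\check m_{n,i}-X_{n,i}|^2/(L\epsilon)^2)\le2$ for all $n,i$.
\end{aspt}

The \emph{anchored} LETKF adds one operation after every $\tau$-th analysis. It translates the ensemble so that each $m_{n,i}$ is replaced by its projection onto $[\check m_{n,i}-\sqrt\epsilon,\check m_{n,i}+\sqrt\epsilon]$. This interval is much wider than the filter error, and the ensemble covariance is unchanged.

\begin{theorem}\label{thm:all}
Let Assumption \ref{a:obs} and case (E) of Assumption \ref{a:tune} hold. There is an integer $\tau=\tau(L,r,\nu)$ such that the anchored LETKF satisfies, for all $n\ge1$ and all $i$,
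\begin{enumerate}[1)]
\item $\E\,\TV_n(a)\le C\delta_n$ for every unit vector $a$ supported in $\cB(i,r)$;
\item $\E\big|m_{n,i}-\E[X_{n,i}\mid\cY_n]\big|^2\le C\epsilon^2\delta_n^2$;
\item $\E|m_{n,i}-X_{n,i}|^2\le(1+C\delta_n^2)\,\mmse_{n,i}$.
\end{enumerate}
\end{theorem}
In particular, Corollary \ref{cor:size} holds for the anchored filter with no upper limit on $n$.

\section{Examples}\label{sec:ex}
In this section $h_j\in\{0,1\}$, and $w_s=v_s-Df(x_{s-1})v_{s-1}$ denotes the residual in Assumption \ref{a:det}. The constant $L$ is enlarged when necessary.

\subsection{Partially observed Lorenz 96}
Let $u$ be the set of unobserved indices. Suppose that the matrix $(\sup|\partial_kf_j|)_{j,k\in u}$ has row and column sums at most $q<1$. Taking Euclidean norms over space and time gives
\[
(1-q)\|v_u\|\le C\|Hv\|+\|w\|,
\]
which implies Assumption \ref{a:det}. For the observer put $\check m_{n,j}=f_j(\check m_{n-1})$ if $j\in u$, and $\check m_{n,j}=Y_{n,j}$ otherwise. The largest sub-Gaussian norm $a_n$ of an unobserved error satisfies $a_n\le qa_{n-1}+C\epsilon$, so Assumption \ref{a:obs} holds.

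As in \cite{dWT}, we truncate the Lorenz 96 vector field outside the range in which it is used:
\[
F_j(x)=\big(\chi(x_{j+1})-\chi(x_{j-2})\big)\chi(x_{j-1})-x_j+8,\qquad j\in\mathbb Z/N\mathbb Z .
\]
Here $\chi$ is smooth, is bounded together with its derivatives, and equals the identity on $[-40,40]$. Let $3$ divide $N$ and leave every third component unobserved, as in \cite{LSSS}. For the Euler map $f(x)=x+hF(x)$ with $0<h<1$, the condition holds with $q=1-h$. For a consistent explicit Runge--Kutta map it holds with $q=1-h+O(h^2)$, hence for all $h$ below a threshold independent of $N$.

\subsection{Arbitrarily sparse sensors}
Consider a nearest-neighbour model on a ring that satisfies Assumption \ref{a:short} and $|\partial f_j/\partial x_{j+1}|\ge1/L$. Fix any $k\ge3$ dividing $N$, and observe only the sites $j\equiv0,1 \pmod k$. The equation for $v_{s+1,j}$ can be solved for $v_{s,j+1}$. Starting from an observed pair and moving to the right, we express each $v_{s,j}$ with $1\le s\le n-k$ through boundedly many nearby observed values and residuals, with bounded coefficients. The remaining times are reached by at most $k$ forward steps. This gives Assumption \ref{a:det}, with a constant that depends on $k$ but not on $N$.

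Apply the same elimination to the nonlinear equations and the data, with the noises set to zero. The resulting estimate is a Lipschitz function of boundedly many inputs, and it is exact when the noises and the initial error vanish. So Assumption \ref{a:obs} holds as well. The observed fraction is $2/k$, and no stability of $f$ is required.

\subsection{The role of the time horizon}\label{sec:slip}
Let $N=3$, $f(x)=(\cos x_3,\sin x_3,x_3)$ and $H=\diag(1,1,0)$. Assumption \ref{a:det} holds, since $|v_{s,3}|\le\|Hv_{s+1}\|+\|w_{s+1}\|$ for $s<n$ and $v_{n,3}=v_{n-1,3}+w_{n,3}$. The data depend on the increments $\epsilon\xi_{s,3}$ only modulo $2\pi$. Given these residues, the increments are independent. With probability at least $e^{-C/\epsilon^2}$ an increment lies in $[\pi-\epsilon^2,\pi]$, and its conditional variance is then at least $c$. Hence $\mmse_{n,3}\ge ne^{-C/\epsilon^2}$. Without a global assumption, every filter can thus lose mean square accuracy on the time scale that appears in Corollary \ref{cor:size}.

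\section{Conclusion}
For detectable nonlinear lattice models with small noise, the LETKF computes the component-wise filtering distributions with an ensemble size that is independent of the dimension. For an error $\delta$, the order $\log^\nu(1/\delta)$ is sufficient, and for this algorithm it is also necessary.

The constants have not been optimised, and we report no numerical tests. The optimality statements need nondegenerate model noise and globally bounded derivatives. It would be of interest to treat noise-free dynamics, the untruncated Lorenz 96 flow, and random perturbations over unbounded times.

\appendix

\section{Proof for filter wellposedness and stability}

\subsection{Local matrices and Riccati equation}
Call a family of matrices \emph{local} if $|B_{i,j}|\le Ce^{-c\dist(i,j)}$. For random matrices the bound must hold surely. We use the same term on space-time, with distance $|s-s'|+\dist(i,j)$, and on pairs of indices, with distance $\dist(i,a)+\dist(j,b)$ between $(i,j)$ and $(a,b)$. All three index sets have polynomial volume growth. Thus local matrices have bounded absolute row and column sums, and a product of two local matrices is local.

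\begin{lemma}\label{lem:local}
\begin{enumerate}[1)]
\item If $B$ is local and $\|B^{-1}\|\le C$, then $B^{-1}$ is local.
\item Suppose the $B_s$ are local and the entries of all products $B_{s+k-1}\cdots B_s$ are bounded by $Ce^{-ck}$. Then the $(i,j)$ entries are bounded by $Ce^{-c(k+\dist(i,j))}$, with new constants.
\end{enumerate}
\end{lemma}
\begin{proof}
Claim 1) is the Combes--Thomas argument \cite{CT}. Fix $j$ and let $E=\diag(e^{t\dist(\cdot,j)})$. The Schur test gives $\|EBE^{-1}-B\|\le Ct$ for small $t$. So $\|EB^{-1}E^{-1}\|\le C$ for some constant $t>0$, and the $(i,j)$ entry of this matrix is $e^{t\dist(i,j)}[B^{-1}]_{i,j}$.

For claim 2), the norm $\max_i\sum_j|B_{i,j}|e^{c\dist(i,j)}$ is submultiplicative. The entries of the product are therefore also bounded by $C^ke^{-c\dist(i,j)}$. Take a geometric mean of the two bounds, with a small weight on this one.
\end{proof}

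Let $\mu(du)=du/(\pi\sqrt{u-1})$ on $(1,\infty)$. Then $\int(u+\lambda)^{-1}\mu(du)=(1+\lambda)^{-1/2}$ for $\lambda\ge0$. An integral form of the square root update is used for computation in \cite{AG}. With $\Pi_s$ from \eqref{eq:ric}, put
\[
K_s=\Pi^a_sH,\qquad U_s=I-K_sH=\Pi_s^a\Pi_s^{-1},\qquad T_s=\int(u+\Pi_sG)^{-1}\mu(du).
\]
The next lemma holds for an arbitrary sequence of points $m_s$.

\begin{lemma}\label{lem:ric}
\begin{enumerate}[1)]
\item Given $n$ and $a\in\R^N$, let $\lambda_n=a$, $\lambda_{s-1}=A_{s-1}^TU_s^T\lambda_s$ and $v_s=\Pi^a_s\lambda_s$. Then
\begin{equation}\label{eq:vdecay}
|v_{s,j}|\le C\sum_i|a_i|e^{-c(n-s+\dist(i,j))}.
\end{equation}
For any inputs $\xi_s,\eta_s$, the solution of $e^*_s=U_s(A_{s-1}e^*_{s-1}+\xi_s)-K_s\eta_s$ with $e^*_0=0$ satisfies
\begin{equation}\label{eq:dual}
a^Te^*_n=\sum_{s=1}^n\big(\xi_s^T(v_s-A_{s-1}v_{s-1})-\eta_s^THv_s\big).
\end{equation}
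\item For $s\ge1$ we have $cI\preceq\Pi^a_s\preceq\Pi_s\preceq CI$ and $A_s\Pi_s^aA_s^T\preceq(1-c)\Pi_{s+1}$. The matrices $\Pi_s,\Pi^a_s,K_s,U_s,T_s$ are local. So is $u(u+\Pi_sG')^{-1}$, uniformly over $u\ge1$ and diagonal $0\preceq G'\preceq G$.
\item There is a constant $\alpha_0>0$ with the following property. Let $B_s=U_s$ for all $s$, or $B_s=T_s$ for all $s$. Suppose the entries of $B'_s-B_s$ are dominated by a deterministic matrix with row sums at most $\alpha_0$. If $y_s=B'_sA_{s-1}y_{s-1}+w_s$, then for $1\le p\le\infty$ and $t\le n$,
\[
|y_n|_p\le C\theta^{n-t}|y_t|_p+C\max_{t<s\le n}|w_s|_p .
\]
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of claim 1)]
We have $v_s=\Pi_sU_s^T\lambda_s$ and $A_{s-1}v_{s-1}=(\Pi_s-I)U_s^T\lambda_s$. Hence $v_s-A_{s-1}v_{s-1}=U_s^T\lambda_s$. Also $Hv_s=K_s^T\lambda_s$. Summing the increments of $\lambda_s^Te_s^*$ gives \eqref{eq:dual}.

Let $J$ be the matrix of the quadratic form $\sum_{s=1}^n(\|v_s-A_{s-1}v_{s-1}\|^2+\|Hv_s\|^2)$ on $\R^{nN}$. Since $U_s^T+G\Pi_s^a=I$, our particular $v$ satisfies
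\[
(Jv)_s=U_s^T\lambda_s+G\Pi^a_s\lambda_s-\one_{s<n}\lambda_s=\one_{s=n}\,a .
\]
The matrix $J$ is local in space-time, and $J\succeq L^{-1}I$ by Assumption \ref{a:det}. Lemma \ref{lem:local} gives \eqref{eq:vdecay}.
\end{proof}
\begin{proof}[Proof of claim 2)]
Since $v_n=\Pi^a_na$, the bound \eqref{eq:vdecay} shows that $\Pi^a_n$ is local. Hence so are $\Pi_n,K_n,U_n$. The matrix inequalities follow from $I\preceq\Pi_s\preceq CI$ and \eqref{eq:ric}. The matrix $I+\Pi_sG'/u$ is local, and conjugation by $\Pi_s^{1/2}$ makes it symmetric and $\succeq I$. Its inverse is thus bounded, and local by Lemma \ref{lem:local}. Integrating in $u$ shows that $T_s$ is local.
\end{proof}
\begin{proof}[Proof of claim 3)]
We have $U_s\Pi_sU_s^T\preceq T_s\Pi_sT_s^T=\Pi^a_s$. Therefore
\[
(B_sA_{s-1})\Pi^a_{s-1}(B_sA_{s-1})^T\preceq(1-c)\Pi_s^a .
\]
Products of $k$ consecutive matrices $B_sA_{s-1}$ thus have norm at most $Ce^{-ck}$, and Lemma \ref{lem:local} bounds their entries deterministically. Variation of constants and Minkowski's inequality give, for some $\theta_1<1$,
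\[
|y_n|_p\le C\theta_1^{n-t}|y_t|_p+C\sum_{s=t+1}^n\theta_1^{n-s}\big(|w_s|_p+\alpha_0|y_{s-1}|_p\big).
\]
The discrete Gr\"onwall inequality yields the claim with $\theta=\theta_1+C\alpha_0<1$.
\end{proof}

\subsection{The localised analysis map}
For a symmetric matrix $P$, define $\sT(P)$ and $\sK(P)$ row by row, whenever the inverses exist:
\[
[\sT(P)]_{i,j}=\int[(u+PG_i)^{-1}]_{i,j}\,\mu(du),\qquad [\sK(P)]_{i,j}=[(I+PG_i)^{-1}P\Phi_iH]_{i,j}.
\]
Put $\sF(P)=\sT(P)P\sT(P)^T$. Since $Z(u+Z^TG_iZ)^{-1}=(u+ZZ^TG_i)^{-1}Z$, the update \eqref{eq:letkf} has gain $\sK(P_n)$ and multiplies the anomalies by $\sT(P_n)$. Hence $P^a_n=\sF(P_n)$.

Write $\cB_i=\cB(i,2l)$. The columns of $PG_i$ vanish outside $\cB_i$, so $u+PG_i$ is block triangular. Consequently \emph{row $i$ of $\sT(P)$ and of $\sK(P)$ is supported in $\cB_i$, and depends only on the entries of $P$ in $\cB_i\times\cB_i$.}

We measure random matrices by
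\[
|\Delta|_{\psi,p}=\max_{i,j}\frac{\|\Delta_{i,j}\|_{L^p}}{\psi(i,j)},\qquad \psi(i,j)=(1+\dist(i,j))^{-\nu-1}+l^{-\nu}.
\]
Note that $\psi(a,b)\le(1+\dist(i,a)+\dist(j,b))^{\nu+1}\psi(i,j)$. So local operators on pairs are bounded in this norm, and in particular so is multiplication by a local matrix on either side.

Next, $\sum_{k\in\cB}\psi(i,k)\le C$ for every ball $\cB$ of radius $2l$. Also $\psi(i,k)\psi(k,j)\le C\psi(i,j)(\psi(i,k)+\psi(k,j))$, since $k$ is at distance at least $\dist(i,j)/2$ from $i$ or from $j$. It follows that
\begin{equation}\label{eq:prod}
|D\Delta|_{\psi,p}\le C|D|_{\psi,\infty}|\Delta|_{\psi,p}\quad\text{if each row of $D$ is supported in a ball of radius $2l$.}
\end{equation}

Fix a time $s\ge1$ and drop it from the notation. Write $\sT=\sT(\Pi)$, $R_i=(u+\Pi G_i)^{-1}$ and $R=(u+\Pi G)^{-1}$. Let $t_i$ and $x_i$ be the $i$-th rows of $\sT$ and $R_i$, written as columns, and let $w_{ij}=G_iR_i\Pi t_j$. Define
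\begin{equation}\label{eq:L}
[\cL\Delta]_{i,j}=t_i^T\Delta t_j-\int\big(x_i^T\Delta w_{ij}+w_{ji}^T\Delta x_j\big)\mu(du),
\end{equation}
and $\cR(\Delta)=\sF(\Pi+\Delta)-\sF(\Pi)-\cL\Delta$. By Lemma \ref{lem:ric}, $\sT$ is local, and $\cL$ is a local operator on pairs.

\begin{lemma}\label{lem:map}
\begin{enumerate}[1)]
\item If $\gamma$ is small enough, then $\sT(\Pi)-T$, $\sK(\Pi)-K$ and $\sF(\Pi)-\Pi^a$ are each $b_l$ times a local matrix.
\item If $\Delta$ is symmetric and $|\Delta|_{\psi,\infty}\le c$, then for $1\le p\le\infty$,
\begin{gather*}
|\sT(\Pi+\Delta)-\sT(\Pi)|_{\psi,p}+|\sK(\Pi+\Delta)-\sK(\Pi)|_{\psi,p}\le C|\Delta|_{\psi,p},\\
|\cR(\Delta)|_{\psi,p}\le C|\Delta|_{\psi,\infty}|\Delta|_{\psi,p}.
\end{gather*}
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of claim 1)]
We use the resolvent identity
\begin{equation}\label{eq:res}
R_i-R=R_i\Pi(I-\Phi_i)GR .
\end{equation}
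Since $1-\phi_{i,k}\le b_le^{\gamma\dist(i,k)}$, the $(i,k)$ entry of $R_i\Pi(I-\Phi_i)$ is bounded by $Cu^{-1}b_le^{-c\dist(i,k)}$ for small $\gamma$. Integration gives the claim for $\sT$. At $u=1$, row $i$ of $\sK(\Pi)-K$ is row $i$ of $(R_i-R)\Pi H-R_i\Pi(I-\Phi_i)H$, which is bounded in the same way. The claim for $\sF$ follows from $T\Pi T^T=\Pi^a$.
\end{proof}
\begin{proof}[Proof of claim 2)]
Expand
\[
E_i:=(u+(\Pi+\Delta)G_i)^{-1}-R_i=\sum_{k\ge1}(-R_i\Delta G_i)^kR_i .
\]
By \eqref{eq:prod}, the $k$-th term has norm at most $u^{-k-1}C^k|\Delta|_{\psi,\infty}^{k-1}|\Delta|_{\psi,p}$. So the series converges, and we obtain the bound on $D:=\sT(\Pi+\Delta)-\sT$. Row $i$ of the change in the gain is row $i$ of $(E_i\Pi+R_i\Delta+E_i\Delta)\Phi_iH$ at $u=1$. The rows of $E_i$ are supported in $\cB_i$, so \eqref{eq:prod} applies again.

Let $D'$ be the contribution of $k=1$ to $D$. Then $\cL\Delta=\sT\Delta\sT^T+D'\Pi\sT^T+\sT\Pi D'^T$, and
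\[
\cR(\Delta)=(D-D')\Pi\sT^T+\sT\Pi(D-D')^T+D\Delta\sT^T+\sT\Delta D^T+D(\Pi+\Delta)D^T .
\]
The series bounds the first two terms and \eqref{eq:prod} bounds the others.
\end{proof}

Finitely many terms of the form $Ce^{-cl}$ appear below, with $c$ independent of $\gamma$. We fix $\gamma$ so small that each is at most $Ce^{-2\gamma l}\le Cb_l$.

\subsection{Contraction of the covariance dynamics}
The linearisation of one assimilation cycle is $\cM_s\Delta=A_s(\cL_s\Delta)A_s^T$. It does not approach the derivative of the Riccati map as $l\to\infty$, because it acts differently on entries at distance of order $l$ or more from the diagonal. The next lemma controls all distances at once.

\begin{lemma}\label{lem:contr}
For $l\ge l_0$, the $((i,j),(a,b))$ entry of $\cM_{s+k-1}\cdots\cM_s$ is bounded by $Ce^{-c(k+\dist(i,a)+\dist(j,b))}$.
\end{lemma}
\begin{proof}
\emph{Step 1: a frozen taper.} For $\omega\in[0,1]$ put $R^\omega=(u+\omega\Pi G)^{-1}$ and $V^\omega=\omega GR^\omega\Pi T^T$. Define the local operators
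\[
\cL^\omega\Delta=T\Delta T^T-\int\big(R\Delta V^\omega+(V^\omega)^T\Delta R^T\big)\mu(du),\qquad \cM^\omega_s\Delta=A_s(\cL^\omega_s\Delta)A_s^T .
\]
Choose $B$ such that $\Pi=BB^T$ and $B^TGB=\diag(\lambda_a)$. Then $B$ diagonalises $\Pi G$, and $\Pi^a=(TB)(TB)^T$. Substitution gives $\cL^\omega(B\Theta B^T)=(TB)\Theta'(TB)^T$, where
\[
\Theta'_{a,b}=(1-\chi_{ab}-\chi_{ba})\Theta_{a,b},\qquad
\chi_{ab}=\sqrt{1+\lambda_a}\int\frac1{u+\lambda_a}\,\frac{\omega\lambda_b}{u+\omega\lambda_b}\,\mu(du).
\]
The last fraction lies in $[0,1]$. Hence $0\le\chi_{ab}\le1$, and $|\Theta'_{a,b}|\le|\Theta_{a,b}|$.

Let $\|\Delta\|_\Pi$ be the Frobenius norm of $\Pi^{-1/2}\Delta\Pi^{-1/2}$. We have shown that $\|\cL^\omega\Delta\|_{\Pi^a}\le\|\Delta\|_\Pi$. By claim 2) of Lemma \ref{lem:ric},
\[
\|\cM_s^\omega\Delta\|_{\Pi_{s+1}}\le(1-c)\|\Delta\|_{\Pi_s}.
\]
These norms are uniformly equivalent to the Frobenius norm. By Lemma \ref{lem:local} we can fix a constant $k_0$ such that $\cM^\omega_{s+k_0-1}\cdots\cM^\omega_s$ has absolute row sums at most $1/4$, for all $s$ and $\omega$.

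\emph{Step 2: the error made by freezing.} Use $1-\phi_{i,k}\le L\dist(i,k)/l$ in \eqref{eq:res}. It shows that the $k$-th entries of $t_i$ and $ux_i$ differ from $T_{i,k}$ and $uR_{i,k}$ by at most $Cl^{-1}e^{-c\dist(i,k)}$. Moreover
\[
G_iR_i-\omega GR^\omega=uR_i^T(\Phi_i-\omega I)GR^\omega,\qquad |\phi_{i,k}-\omega|\le|\phi_{i,j}-\omega|+L\dist(j,k)/l .
\]
So the $k$-th entry of $w_{ij}$ differs from $V^\omega_{k,j}$ by at most $Cu^{-1}(l^{-1}+|\phi_{i,j}-\omega|)e^{-c\dist(j,k)}$. Insert these bounds in \eqref{eq:L} and use $\phi_{i,j}=\phi_{j,i}$. Since $A_s$ has range $r$ and $\rho$ is Lipschitz, row $(i,j)$ of $\cM_s-\cM_s^\omega$ has absolute sum at most $C(l^{-1}+|\phi_{i,j}-\omega|)$.

\emph{Step 3: conclusion.} Fix $(i,j)$ and take $\omega=\phi_{i,j}$. By Step 2, row $(a,b)$ of $\cM_s-\cM^\omega_s$ has absolute sum at most $C(1+\dist(i,a)+\dist(j,b))/l$. Replace the factors of a product of length $k_0$ one at a time, and use their locality. Row $(i,j)$ of
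\[
\cM_{s+k_0-1}\cdots\cM_s-\cM^\omega_{s+k_0-1}\cdots\cM^\omega_s
\]
then has absolute sum at most $C^{k_0}/l$. For $l\ge l_0$ this is below $1/4$, so $\cM_{s+k_0-1}\cdots\cM_s$ has absolute row sums at most $1/2$. Longer products decay exponentially, and Lemma \ref{lem:local} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:stab}}
We first record the evolution equations, which hold for both schemes. Let $z_s^k=(X_s^k-m_s)/\epsilon$ for $1\le k\le M$, and $z^0_s=e_s=(X_s-m_s)/\epsilon$. For $0\le k\le M$ the Taylor remainders satisfy
\begin{equation}\label{eq:q}
q^k_s:=\frac{f(m_{s-1}+\epsilon z^k_{s-1})-f(m_{s-1})}\epsilon-A_{s-1}z^k_{s-1},\qquad
|q^k_{s,j}|\le C\epsilon\sum_{j'\in\cB(j,r)}|z^k_{s-1,j'}|^2 .
\end{equation}
For $1\le k\le M$ put $\zeta^k_s=\xi^k_s+q^k_s$ and $y^k_s=A_{s-1}z^k_{s-1}+q^k_s$. Let $\bar\zeta_s$ be the mean of the $\zeta_s^k$. With $P_0=0$ we have
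\begin{equation}\label{eq:rec}
\begin{aligned}
P_s&=A_{s-1}\sF(P_{s-1})A_{s-1}^T+I+S_s+Q_s,\\
z^k_s&=\sT(P_s)(A_{s-1}z^k_{s-1}+\zeta^k_s-\bar\zeta_s),\qquad 1\le k\le M,\\
e_s&=\widehat e_s-\sK(P_s)(H\widehat e_s+\eta_s),\qquad \widehat e_s=A_{s-1}e_{s-1}+\xi_s+q^0_s-\bar\zeta_s .
\end{aligned}
\end{equation}
The sampling error and the nonlinear error are
\[
S_s=\cov(y_s,\xi^\bullet_s)+\cov(\xi^\bullet_s,y_s)+\cov(\xi^\bullet_s,\xi^\bullet_s)-I,\qquad Q_s=\cov(y_s,y_s)-A_{s-1}P^a_{s-1}A_{s-1}^T .
\]
Let $\sigma_j^2=\frac1M\sum_{k=1}^M|q^k_{s,j}|^2$. Suppose $\sigma_j,\sigma_{j'}\le1$, and the diagonal of $P^a_{s-1}$ is bounded by $C$ within distance $r$ of $j$ and $j'$. Then the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:Q}
|[Q_s]_{j,j'}|\le C(\sigma_j+\sigma_{j'}),\qquad [\cov(y_s,y_s)]_{j,j}\le C .
\end{equation}
Finally, $\Delta_s=P_s-\Pi_s$ satisfies
\begin{equation}\label{eq:duh}
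\Delta_n=\sum_{s=1}^n\cM_{n-1}\cdots\cM_s\Big(A_{s-1}\big[\cR_{s-1}(\Delta_{s-1})+\sF(\Pi_{s-1})-\Pi^a_{s-1}\big]A_{s-1}^T+S_s+Q_s\Big),
\end{equation}
where the square bracket is zero for $s=1$.

\begin{proof}[Proof of Lemma \ref{lem:stab}]
Let $\beta_n(t)$ be the largest value of $|[\Delta_s]_{i,j}|$ over $1\le s\le n$ and $\dist(i,j)\le t$, with $\beta_0=0$. We prove by induction that
\begin{equation}\label{eq:indE}
\beta_n(4l)\le l^{-5\nu},\qquad |z^k_s|_\infty\le C_1\sqrt M\quad(s\le n,\ 1\le k\le M).
\end{equation}
The constant $C_1$ is chosen below, and $l_0$ is chosen after $C_1$. Assume \eqref{eq:indE} for $n-1$.

For $s<n$, let $\Delta^\circ$ keep the entries of $\Delta_s$ with $\dist(i,j)\le4l$, and let $\Delta'=\Delta_s-\Delta^\circ$. Then $|\Delta^\circ|_{\psi,\infty}\le l^\nu\beta_s(4l)$, and $\sT(P_s)=\sT(\Pi_s+\Delta^\circ)$. The diagonal of $P^a_s$ equals that of $\sF(\Pi_s+\Delta^\circ)$, so it is bounded by Lemma \ref{lem:map}. With $D=\sT(P_s)-\sT(\Pi_s)$ we have
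\[
\cR_s(\Delta_s)=\cR_s(\Delta^\circ)+D\Delta'\sT(P_s)^T+\sT(\Pi_s)\Delta'D^T .
\]
Row $i$ of $D$ is supported in $\cB_i$ and has absolute sum at most $Cl^\nu\beta_s(4l)$. Hence
\begin{equation}\label{eq:remE}
|[\cR_s(\Delta_s)]_{i,j}|\le Cl^{2\nu}\beta_s(4l)\,\beta_s(\dist(i,j)+4l).
\end{equation}

For $s\le n$ and $k\ge1$, \eqref{eq:q} gives $|q^k_s|_\infty\le CC_1^2\epsilon M\le1$. By \eqref{eq:Q}, the entries of $Q_s$ are bounded by $CC_1^2\epsilon M$ and those of $S_s$ by $C$. By construction, $[S_s]_{i,j}=0$ when $\dist(i,j)\le10l$.

Now apply Lemma \ref{lem:contr} to \eqref{eq:duh}. First, $\beta_n(\infty)\le C+Cl^{-3\nu}\beta_n(\infty)$, so $\beta_n(\infty)\le C$. Next let $t\le9l$. The pairs $(a,b)$ with $\dist(i,a)+\dist(j,b)>l/2$ contribute at most $Ce^{-cl}$ to $[\Delta_n]_{i,j}$. If $\dist(i,j)\le t$, the remaining pairs have $[S_s]_{a,b}=0$. With $\delta'=b_l+C_1^2\epsilon M$ and $l\ge4r$, we get
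\[
\beta_n(t)\le C\delta'+Cl^{2\nu}\beta_{n-1}(4l)\,\beta_{n-1}(t+5l).
\]
Note that $\delta'\le l^{-6\nu}$ for $l\ge l_0$. Taking $t=9l$ gives $\beta_n(9l)\le Cl^{-3\nu}$. Taking $t=4l$ then gives $\beta_n(4l)\le C\delta'+Cl^{-\nu}\beta_n(4l)$. Therefore
\[
\beta_n(4l)\le C\delta'\le l^{-5\nu}.
\]

By Lemma \ref{lem:map}, for $s\le n$ the entries of $\sT(P_s)-T_s$ and $\sK(P_s)-K_s$ are dominated by a deterministic matrix with row sums at most
\begin{equation}\label{eq:gainE}
Cl^\nu\delta'\le\alpha_0/L .
\end{equation}
Since $|\xi^k_s|_\infty\le\sqrt M$, claim 3) of Lemma \ref{lem:ric} gives $|z^k_n|_\infty\le C\sqrt M$, with $C$ independent of $C_1$. Taking $C_1$ to be this constant closes the induction.

Finally, $P_n^a-\Pi^a_n=\cL_n\Delta_n+\cR_n(\Delta_n)+\sF(\Pi_n)-\Pi^a_n$. By the bounds on $\beta_n$ and \eqref{eq:remE}, its entries with $\dist(i,j)\le l$ are bounded by $C\delta'$. We have $l^\nu\delta'\le C\delta$, and $\delta'$ is small. Together with $cI\preceq\Pi^a_n\preceq CI$, this proves the lemma.
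\end{proof}
This proof does not use the equation for $m_n$. So it applies also to the anchored filter.

\section{Proof for component-wise filter error analysis}

\subsection{Truncation in the domain of dependence}
When $N$ is large, some noise variables are large. We avoid them by working only on the sites that can affect the target. Fix $n$ and $i$, and set
\[
\cC_s=\cB\big(i,r+(n-s)(2l+r)\big),\qquad \cC_s^+=\cB\big(i,r+2l+(n-s)(2l+r)\big).
\]
Let $\alpha>0$ be a small constant. Let $\cG_0$ be the event that $|e_{0,j}|\le\alpha/\epsilon$ for all $j\in\cC_0$. Let $\cG_s\subset\cG_{s-1}$ be the event that in addition, for all $j,j'\in\cC^+_s$ and all $k$,
\[
|\xi_{s,j}|,|\eta_{s,j}|\le\alpha/\epsilon,\qquad\text{and in case (R) also}\quad |\xi^k_{s,j}|\le\alpha\sqrt\kappa,\quad|[S_s]_{j,j'}|\le\alpha l^{-\nu}.
\]
Put $\cG=\cG_n$. To \emph{truncate} an input at time $s$ means to multiply it by $\one_{\cG_s}$ and to delete every entry with an index outside $\cC_s^+$. For $e_0$ we use $\cG_0$ and $\cC_0$. We truncate $e_0,\xi_s,\eta_s,q^0_s$, and in case (R) also $\zeta^k_s,S_s,Q_s$.

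A tilde denotes the resulting inputs, and the solution of \eqref{eq:rec} that they drive, with the matrices $A_s$ unchanged. In case (E), $\widetilde P_s=P_s$. Likewise $\widetilde e^{\,*}_s$ solves the recursion of Lemma \ref{lem:ric} with inputs $\widetilde\xi_s,\widetilde\eta_s$. The maps $A_s$, $\sT$ and $\sK$ have finite range. By induction, on $\cG_s$ the truncated and the true forecast quantities agree on $\cC_s^+$, and the analysis quantities agree on $\cC_s$. In particular \eqref{eq:q} holds with tildes on both sides.

\begin{lemma}\label{lem:trunc}
Under the hypotheses of Theorem \ref{thm:main}, the truncated system is well defined, and the following hold for $s\le n$.
\begin{enumerate}[1)]
\item The entries of $\sK(\widetilde P_s)-K_s$ are dominated by a deterministic matrix with row sums at most $\alpha_0/L$. Their $L^4$ norms have row sums at most $C\delta$. Moreover
\[
|\widetilde{\bar\zeta}_s|_\infty\le2\alpha/\epsilon,\qquad|\widetilde{\bar\zeta}_s|_4\le C\delta,\qquad \big\|[\sF(\widetilde P_n)-\Pi^a_n]_{j,j'}\big\|_{L^4}\le C\delta\quad(j,j'\in\cC_n).
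\]
\item $|\widetilde e_s|_4\le C$ and $|\widetilde e_n-\widetilde e^{\,*}_n|_2\le C\delta_n$.
\item $\Prob(\cG^c)\le e^{-c\kappa}\le C\delta^8$.
\end{enumerate}
\end{lemma}
We choose $\alpha$ first, then $l_0$, and then the constant $c$ of Theorem \ref{thm:main}. Since $2\le nM\le e^{c\kappa}$, we may assume $\alpha\sqrt\kappa\ge1$. Then $l\le M$, $\alpha/\epsilon\ge\alpha\sqrt\kappa$ and $\delta\le C$ in both cases.

\begin{proof}[Proof of claim 1)]
In case (E), this is contained in the proof of Lemma \ref{lem:stab}; see \eqref{eq:gainE}. Consider case (R). We show by induction that $\widetilde\Delta_s=\widetilde P_s-\Pi_s$ and the anomalies satisfy
\[
|\widetilde\Delta_s|_{\psi,\infty}\le C_1\alpha,\qquad|\widetilde z^k_s|_\infty\le C_1\alpha\sqrt\kappa ,
\]
where $C_1$ is large and $\alpha$ is then small. Suppose this holds before time $s$. By Lemma \ref{lem:map}, the diagonal of $\sF(\widetilde P_{s-1})$ is bounded. On $\cG_{s-1}$ and $\cC_s^+$, \eqref{eq:q} and \eqref{eq:Q} bound the entries of $q^k_s$ and $Q_s$ by $CC_1^2\alpha^2\epsilon\kappa\le\alpha l^{-\nu}$. Formula \eqref{eq:duh} holds for the truncated system. With Lemmas \ref{lem:map} and \ref{lem:contr} it gives
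\begin{equation}\label{eq:bootR}
|\widetilde\Delta_s|_{\psi,p}\le C\max_{t\le s}\Big(C_1\alpha|\widetilde\Delta_{t-1}|_{\psi,p}+b_l+|\widetilde S_t|_{\psi,p}+|\widetilde Q_t|_{\psi,p}\Big).
\end{equation}
For $p=\infty$ and $b_l\le\alpha$, the right side is at most $C(C_1^2\alpha^2+3\alpha)\le C_1\alpha$. Lemma \ref{lem:map} now gives the required domination of $\sK(\widetilde P_s)-K_s$, and of $\sT(\widetilde P_s)-T_s$. By claim 3) of Lemma \ref{lem:ric},
\[
|\widetilde z^k_s|_p\le C\max_{t\le s}\max_{k'}|\widetilde\zeta^{k'}_t|_p .
\]
For $p=\infty$ this closes the induction. For $p=8$ it gives $|\widetilde z^k_s|_8\le C$. Hence $|\widetilde q^{\,k}_s|_4\le C\epsilon$ and $|\widetilde Q_s|_{\psi,4}\le Cl^\nu\epsilon$. The two bounds on $\widetilde{\bar\zeta}_s$ follow.

Given the past, $[\cov(y_s,\xi^\bullet_s)]_{j,j'}$ is a centred Gaussian variable. On $\cG_{s-1}$, and for $j\in\cC_s^+$, its variance is at most $C/M$ by \eqref{eq:Q}. Each entry of $\cov(\xi^\bullet_s,\xi^\bullet_s)-I$ is distributed as an average of $M-1$ independent centred subexponential variables. Bernstein's inequality gives, for $j,j'\in\cC_s^+$,
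\begin{equation}\label{eq:tail}
\Prob\big(\cG_{s-1}\cap\{|[S_s]_{j,j'}|>t\}\big)\le Ce^{-cM\min\{t,t^2\}} .
\end{equation}
Thus $|\widetilde S_s|_{\psi,4}\le Cl^\nu M^{-1/2}$. Now \eqref{eq:bootR} with $p=4$ yields $|\widetilde\Delta_s|_{\psi,4}\le C\delta$. The remaining bounds follow from Lemma \ref{lem:map}.
\end{proof}

\begin{proof}[Proof of claim 2)]
By claim 1), Lemma \ref{lem:ric} applies with $B'_s=I-\sK(\widetilde P_s)H$. It gives
\[
|\widetilde e_s|_p\le C|\widetilde e_0|_p+C\max_{t\le s}\big(|\widetilde\xi_t|_p+|\widetilde\eta_t|_p+|\widetilde{\bar\zeta}_t|_p+|\widetilde q^{\,0}_t|_p\big).
\]
If $|\widetilde e_t|_\infty\le C_2\alpha/\epsilon$ for $t<s$, the right side for $p=\infty$ is at most $C(1+C_2^2\alpha)\alpha/\epsilon$. So this bound propagates when $C_2$ is large and $\alpha$ is small. By \eqref{eq:q} it implies $|\widetilde q^{\,0}_t|_4\le CC_2\alpha|\widetilde e_{t-1}|_4$. For $p=4$ this term can be absorbed, and we obtain $|\widetilde e_s|_4+|\widetilde{\widehat e}_s|_4\le C$. Then $|\widetilde q^{\,0}_s|_2\le C\epsilon$.

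The difference $d_s=\widetilde e_s-\widetilde e^{\,*}_s$ solves
\begin{equation}\label{eq:diff}
d_s=U_sA_{s-1}d_{s-1}+U_s(\widetilde q^{\,0}_s-\widetilde{\bar\zeta}_s)-(\sK(\widetilde P_s)-K_s)(H\widetilde{\widehat e}_s+\widetilde\eta_s),\qquad d_0=\widetilde e_0 .
\end{equation}
By claim 1) and H\"older's inequality, the forcing has $|\cdot|_2$ norm at most $C\delta$. Lemma \ref{lem:ric} gives $|d_n|_2\le C\delta_n$.
\end{proof}

\begin{proof}[Proof of claim 3)]
The sets $\cC_0$ and $\cC_s^+$ have at most $C(nl)^\nu$ elements, and $l\le M$. So $\cG$ imposes at most $(nM)^C$ conditions. By \eqref{eq:init}, Gaussian tails and \eqref{eq:tail}, each contributes at most $Ce^{-c_0\kappa}$ to $\Prob(\cG^c)$, for a constant $c_0>0$. The union bound is at most $e^{-c\kappa}$ when $nM\le e^{c\kappa}$ and $c$ is small. The last inequality holds because $\kappa\ge\min\{\delta^{-1},\delta^{-2}\}$.
\end{proof}

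\subsection{A Stein identity for the filtering distribution}
Let $\cA$ be generated by $\cY_n$ and the perturbations $\xi^k_s$ with $s\le n$. Conditioning the signal on $\cA$ is the same as conditioning it on $\cY_n$. Fix a unit vector $a$ supported in $\cB(i,r)$, and let $v$ be as in Lemma \ref{lem:ric}. Since we linearised along the ensemble mean, $v$ is $\cA$-measurable. So is $\sigma^2:=a^T\Pi^a_na=a^Tv_n$, and $c\le\sigma^2\le C$. Put $W=a^Te_n$ and
\[
\Gamma=\sum_{s=1}^n\Big(\xi_s^T\big(v_s-Df(X_{s-1})v_{s-1}\big)-\eta_s^THv_s\Big).
\]
By \eqref{eq:vdecay}, $\|\Gamma\|_{L^4}\le C$.

\begin{lemma}\label{lem:stein}
\begin{enumerate}[1)]
\item Almost surely, for all Lipschitz $g$, we have $\E[g(W)\Gamma\mid\cA]=\sigma^2\,\E[g'(W)\mid\cA]$.
\item Under the hypotheses of Theorem \ref{thm:main}, $\|(W-\Gamma)\one_\cG\|_{L^2}\le C\delta_n$.
\end{enumerate}
\end{lemma}
\begin{proof}[Proof of claim 1)]
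Given $\cA$ and $x_0=X_0$, the path $(X_1,\dots,X_n)$ has density proportional to $e^{-V}$, where
\[
V(x)=\frac1{2\epsilon^2}\sum_{s=1}^n\big(\|x_s-f(x_{s-1})\|^2+\|Y_s-Hx_s\|^2\big).
\]
Since $f$ is Lipschitz, this density has Gaussian tails and $\nabla V$ grows at most linearly. The derivative of $V$ in the fixed direction $\epsilon v$, evaluated at the signal, is $\Gamma$. The derivative of $W$ in that direction is $a^Tv_n=\sigma^2$. Integrate by parts, and then average over $X_0$.
\end{proof}
\begin{proof}[Proof of claim 2)]
On $\cG$ we have $W=a^T\widetilde e_n$. By Lemma \ref{lem:trunc}, this is within $C\delta_n$ of $a^T\widetilde e^{\,*}_n$ in $L^2$. Compare formula \eqref{eq:dual} for $a^T\widetilde e^{\,*}_n$ with $\Gamma$. By \eqref{eq:vdecay}, the noise variables at sites outside $\cB(i,l)$ contribute at most $Ce^{-cl}$ in $L^2$ to either sum. At sites $j\in\cB(i,l)$ the truncation has no effect on $\cG$, and the difference is
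\[
\sum_{s=1}^n\sum_{j\in\cB(i,l)}\xi_{s,j}\big[(Df(X_{s-1})-A_{s-1})v_{s-1}\big]_j .
\]
On $\cG$, row $j$ of $Df(X_{s-1})-A_{s-1}$ is bounded by $C\epsilon\sum_{j'\in\cB(j,r)}|\widetilde e_{s-1,j'}|$ and is supported in $\cB(j,r)$. By \eqref{eq:vdecay} and $|\widetilde e_{s-1}|_4\le C$, the sum times $\one_\cG$ has $L^2$ norm at most $C\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
\begin{proof}[Proof of claim 1)]
On $\cG$ we have $e_{n,i}=\widetilde e_{n,i}$, so the claim follows from Lemma \ref{lem:trunc}.
\end{proof}

\begin{proof}[Proof of claim 2)]
For a Borel set $E$, the Stein equation
\[
\sigma^2g'(x)-xg(x)=\one_E(x)-\cN(0,\sigma^2)(E)
\]
has a solution with $|g|\le\sqrt{\pi/2}/\sigma$ and $|g'|\le2/\sigma^2$ \cite[Theorem 3.3.1]{NP}. The equation then gives $|xg(x)|\le3$. By Lemma \ref{lem:stein},
\begin{align*}
\big|\Prob(W\in E\mid\cA)-\cN(0,\sigma^2)(E)\big|&=\big|\E[(\Gamma-W)g(W)\mid\cA]\big|\\
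&\le C\,\E\big[|\Gamma-W|\one_\cG+(1+|\Gamma|)\one_{\cG^c}\mid\cA\big].
\end{align*}
The last expression does not depend on $E$, and its expectation is at most $C\delta_n$.

Let $\hat\sigma^2=a^TP^a_na$. The same Stein equation gives
\[
d_{\TV}\big(\cN(0,\hat\sigma^2),\cN(0,\sigma^2)\big)\le\min\{1,\,2|\hat\sigma^2-\sigma^2|/\sigma^2\}.
\]
By claims 1) and 3) of Lemma \ref{lem:trunc}, the right side has expectation at most $C\delta$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of claim 3)]
Let $a$ be the $i$-th basis vector, and let $g$ be the projection onto $[-1/\delta,1/\delta]$. On $\cG$ we use $|g(W)-W|\le\delta W^2$ and $\|W\one_\cG\|_{L^4}\le C$. On $\cG^c$ we use $|g|\le1/\delta$ and $\Prob(\cG^c)\le C\delta^8$. This gives $\|g(W)-\Gamma\|_{L^2}\le C\delta_n$. Since $g'\le1$, Lemma \ref{lem:stein} yields
\[
\E\Gamma^2\le\E[g(W)\Gamma]+C\delta_n\le\E\sigma^2+C\delta_n,\qquad\text{and hence}\qquad \E[W^2\one_\cG]\le\E\sigma^2+C\delta_n .
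\]
Next apply Lemma \ref{lem:stein} with $g=1$ and with $g(x)=x$. We get $\E[(W-\E[W\mid\cA])\Gamma]=\E\sigma^2$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:vt}
\epsilon^{-2}\mmse_{n,i}\ge\frac{(\E\sigma^2)^2}{\E\Gamma^2}\ge\max\{c,\ \E\sigma^2-C\delta_n\}.
\end{equation}
The two displays imply the claim.
\end{proof}

\section{Proof for the ensemble size and long time analysis}

\subsection{Proof of Theorem \ref{thm:lower}}
\begin{proof}
Place two components $(u_x,v_x)$ at each point $x$ of the torus, and use the $\ell^\infty$ distance. Let $S$ be the shift along the first axis. Take $X_0=0$ and $f(u,v)=((I-S)v,0)$. Observe $u$ with $h=1$, and leave $v$ unobserved. The assumptions hold by the first example of Section \ref{sec:ex}, with $q=0$.

For $n\ge2$, the vector $u_n$ is independent of $\cY_{n-1}$ and has law $\cN(0,\epsilon^2\Sigma)$, where $\Sigma=3I-S-S^T\succeq I$. Let $Y_n^u$ be its observation. Its filtering distribution is $\cN(KY^u_n,\epsilon^2K)$, where
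\[
K=I-(4I-S-S^T)^{-1}=I-\frac14\sum_{k\ge0}\Big(\frac{S+S^T}4\Big)^k .
\]
Thus $\frac12\le K_{x,x}\le1$. Also $|K_{x,y}|\ge4^{-t-1}$ if $y\ne x$ is $t$ steps from $x$ along the first axis. Put $s=\lceil(8M)^{1/\nu}\rceil$ and $t=\lceil4Ls\rceil$, and let the side of the torus be at least $2t$.

\emph{Case $l\ge2Ls$.} Let $Q$ be a cube with $s^\nu$ points. Then $\phi_{x,y}\ge\frac12$ for $x,y\in Q$. Let $z_x\in\R^M$ be the row of $Z_n$ that belongs to $u_x$, and let $B=\sum_{y\in Q}z_yz_y^T$. Then
\[
\sum_{x\in Q}[P^a_n]_{x,x}=\sum_{x\in Q}z_x^T\Omega_xz_x\le\operatorname{tr}\big((I_M+\tfrac12B)^{-1}B\big)\le2M\le\tfrac14\#Q .
\]
So for some $x$ we have $[P^a_n]_{x,x}\le\frac13$ with probability at least $\frac14$. Two Gaussian laws whose variances have ratio at most $\frac23$ are at total variation distance at least $c$, whatever their means. Hence $\E\,\TV_{n,x}\ge c$.

\emph{Case $l<2Ls$.} Let $y$ be $t$ steps from $x$ along the first axis. Then $\phi_{x,y}=0$, so the output of the filter at $x$ does not depend on $Y^u_{n,y}$. Given all other data and the forecast ensemble, $Y^u_{n,y}$ is Gaussian with variance at least $\epsilon^2$. So with probability at least $\frac12$, the posterior mean differs from $m_{n,x}$ by at least $c\epsilon4^{-t}$. The posterior variance is at most $\epsilon^2$. Testing on a half-line with endpoint $m_{n,x}$ gives $\E\,\TV_{n,x}\ge c4^{-t}$.

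In both cases the lower bound is at least $\exp(-CM^{1/\nu})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:all}}
\begin{proof}
No truncation is used here. Let $e_s^-$ and $e_s$ be the rescaled errors before and after anchoring, so that $e_s=e_s^-$ unless $\tau$ divides $s$. Let $\check e_s=(X_s-\check m_s)/\epsilon$. The last line of \eqref{eq:rec} now gives $e_s^-$. At anchoring times we have, in each component,
\begin{equation}\label{eq:anchor}
|e_s|\le\epsilon^{-1/2}+|\check e_s|,\qquad |e_s|\le|e^-_s|+|\check e_s|,\qquad
|e_s-e_s^-|=\big(|e_s^--\check e_s|-\epsilon^{-1/2}\big)_+\le\epsilon|e^-_s-\check e_s|^3 .
\end{equation}
Lemma \ref{lem:stab}, the gain bound \eqref{eq:gainE} and the bound $|\bar\zeta_s|_\infty\le C\delta$ hold at all times. So claim 3) of Lemma \ref{lem:ric} applies with $B'_s=I-\sK(P_s)H$. Fix $\tau$ such that the factor $C\theta^\tau$ in that claim is at most $\frac12$.

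Since $f$ is Lipschitz, $|e_s^-|_{12}\le C(|e_{s-1}|_{12}+1)$. With the first bound in \eqref{eq:anchor}, this gives $|e_s|_{12}\le C\epsilon^{-1/2}$ for all $s$. By \eqref{eq:q}, $|q^0_s|_6\le C$. Lemma \ref{lem:ric} and the second bound in \eqref{eq:anchor} then yield
\[
|e_{s+\tau}|_6\le\tfrac12|e_s|_6+C,\qquad s=0,\tau,2\tau,\dots
\]
Therefore $|e_s|_6+|e_s^-|_6+|\widehat e_s|_6\le C$ for all $s$. It follows from \eqref{eq:q} and the third bound in \eqref{eq:anchor} that $|q_s^0|_2+|e_s-e^-_s|_2\le C\epsilon$.

Equation \eqref{eq:diff} holds without tildes and with the additional forcing $e_s-e_s^-$. Thus $|e_n-e^*_n|_2\le C\delta_n$ for every $n$. The proofs of Lemma \ref{lem:stein} and Theorem \ref{thm:main} now apply with $\cG$ equal to the whole sample space. This proves claim 1), together with \eqref{eq:vt} and $\|W-\Gamma\|_{L^2}\le C\delta_n$.

Let $a$ be the $i$-th basis vector. Since $\E[\Gamma\mid\cA]=0$,
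\[
\E[X_{n,i}\mid\cY_n]-m_{n,i}=\epsilon\,\E[W-\Gamma\mid\cA],
\]
which gives claim 2). The mean squared error of $m_{n,i}$ equals $\mmse_{n,i}$ plus the quantity in claim 2), and $\mmse_{n,i}\ge c\epsilon^2$ by \eqref{eq:vt}. This gives claim 3).
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AS} O. Al-Ghattas and D. Sanz-Alonso. Non-asymptotic analysis of ensemble Kalman updates: effective dimension and localization. arXiv:2208.03246.
\bibitem{AG} R. Armstrong and I. Grooms. Data assimilation with an integral-form ensemble square-root filter. arXiv:2503.00253.
\bibitem{CMSV} E. Calvello, P. Monmarch\'e, A. M. Stuart and U. Vaes. Accuracy of the ensemble Kalman filter in the near-linear setting. \emph{SIAM J. Numer. Anal.} 64, 2026.
\bibitem{CSW} X. Cheng, D. Sanz-Alonso and N. Waniorek. Time-uniform accuracy of ensemble Kalman filters with localization. arXiv:2609.23927.
\bibitem{CT} J. M. Combes and L. Thomas. Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators. \emph{Comm. Math. Phys.} 34, 1973.
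\bibitem{CLT} T. Cui, S. Liu and X. T. Tong. Stein's method for marginals on large graphical models. arXiv:2410.11771.
\bibitem{dWRS} J. de Wiljes, S. Reich and W. Stannat. Long-time stability and accuracy of the ensemble Kalman--Bucy filter for fully observed processes and small measurement noise. \emph{SIAM J. Appl. Dyn. Syst.} 17, 2018.
\bibitem{dWT} J. de Wiljes and X. T. Tong. Analysis of a localised nonlinear ensemble Kalman Bucy filter with complete and accurate observations. \emph{Nonlinearity} 33, 2020. arXiv:1908.10580.
\bibitem{Evensen} G. Evensen. \emph{Data Assimilation: The Ensemble Kalman Filter}. Springer, second edition, 2009.
\bibitem{GC} G. Gaspari and S. E. Cohn. Construction of correlation functions in two and three dimensions. \emph{Q. J. R. Meteorol. Soc.} 125, 1999.
\bibitem{GL} R. D. Gill and B. Y. Levit. Applications of the van Trees inequality: a Bayesian Cram\'er--Rao bound. \emph{Bernoulli} 1, 1995.
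\bibitem{Hunt} B. R. Hunt, E. J. Kostelich and I. Szunyogh. Efficient data assimilation for spatiotemporal chaos: a local ensemble transform Kalman filter. \emph{Physica D} 230, 2007.
\bibitem{LSSS} K. J. H. Law, D. Sanz-Alonso, A. Shukla and A. M. Stuart. Filter accuracy for the Lorenz 96 model: fixed versus adaptive observation operators. \emph{Physica D} 325, 2016.
\bibitem{Nerger} L. Nerger. On serial observation processing in localized ensemble Kalman filters. \emph{Mon. Weather Rev.} 143, 2015.
\bibitem{NP} I. Nourdin and G. Peccati. \emph{Normal Approximations with Malliavin Calculus}. Cambridge University Press, 2012.
\bibitem{Pham} D. T. Pham. Stochastic methods for sequential data assimilation in strongly nonlinear systems. \emph{Mon. Weather Rev.} 129, 2001.
\bibitem{Picard} J. Picard. Efficiency of the extended Kalman filter for nonlinear systems with small noise. \emph{SIAM J. Appl. Math.} 51, 1991.
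\bibitem{RCB} P. N. Raanes, A. Carrassi and L. Bertino. Extending the square root method to account for additive forecast noise in ensemble methods. arXiv:1507.06201.
\bibitem{RvH} P. Rebeschini and R. van Handel. Can local particle filters beat the curse of dimensionality? \emph{Ann. Appl. Probab.} 25, 2015.
\bibitem{Rosa} P. Rosa. Semiparametric Bernstein--von Mises theorems from Stein's method. arXiv:2609.37939.
\bibitem{SW} D. Sanz-Alonso and N. Waniorek. Long-time accuracy of ensemble Kalman filters for chaotic and machine-learned dynamical systems. arXiv:2412.14318.
\bibitem{Shin} S. Shin, Y. Lin, G. Qu, A. Wierman and M. Anitescu. Near-optimal distributed linear-quadratic regulator for networked systems. arXiv:2204.05551.
\bibitem{Tong} X. T. Tong. Performance analysis of local ensemble Kalman filter. \emph{J. Nonlinear Sci.} 28, 2018. arXiv:1705.10598.
\end{thebibliography}

\end{document}
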